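# Sharp rates and exact limits for equal-weight approximation of probability measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the approximation of a probability measure $\mu$ by $N$ atoms of mass $1/N$ in the Wasserstein distance $W_p$. We determine the optimal rate for every measure on every Polish space. After averaging over the number of atoms, the optimal cost is comparable to the mean edge cost of the minimal spanning tree of a sample from $\mu$, with constants depending only on $p$. In $\mathbb R^d$, $d\ge2$, we prove the equal-weight analogue of Zador's theorem for every $p>0$, under a necessary and sufficient condition. We also settle the critical logarithmic cases left open by Seeger. Finally, for i.i.d. atoms, we prove that the upper and lower constants in the high-resolution formula coincide for all $d\ge3$ and $p\ge1$.

## 1. Introduction

For $0<p<\infty$ let
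$$E_N(\mu)=\inf_{x_1,\dots,x_N}W_p^p\Big(\mu,\frac1N\sum_i\delta_{x_i}\Big),\qquad e_N=E_N^{1/p}.$$
On $\mathbb R^d$, write $\lambda$ for Lebesgue measure, $\lambda_A$ for its restriction to $A$, and $\rho$ for the density of the absolutely continuous part of $\mu$. Put
$$I(\mu)=\int_{\{\rho>0\}}\rho^{1-p/d},\qquad c_k=k^{p/d}E_k(\lambda_{[0,1]^d}),\qquad c_{p,d}=\inf_k c_k .$$

### Previous results

**Rates.** Following [MM, C, Q], Seeger [S] proved that $e_N\lesssim N^{-1/d}\vee N^{-1/p+1/q}$ for measures with bounded $q$-th moment. His bound has an extra logarithm when $1/d=1/p-1/q$, and he left open whether it is needed. These are worst-case bounds. Individual measures have been studied in detail on the line [XB, BJ]. Quattrocchi [Q] lists as open the behaviour for $p\ge d$, for singular measures, and in spaces other than $\mathbb R^d$.

**Limits for optimal atoms.** For $1\le p<d$, and $\mu$ with a moment of order greater than $dp/(d-p)$, Quattrocchi proved
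$$z_{p,d}\int_{\mathbb R^d\setminus\operatorname{supp}\mu^s}\rho^{1-p/d}\le\liminf N^{p/d}E_N\le\limsup N^{p/d}E_N\le c_{p,d}I(\mu).$$
Here $\mu^s$ is the singular part and $z_{p,d}$ is Zador's constant for unconstrained weights. He obtained a limit for uniform measures, and for $d=2$ when $\rho=0$ a.e. on $\operatorname{supp}\mu^s$. He left open the general existence of the limit and the role of $\mu^s$, and conjectured that $z_{p,d}=c_{p,d}$.

**Limits for random atoms.** Let $d\ge3$ and $p\ge1$. Let $\eta$ be a unit Poisson process, and let $\xi$ be either $\lambda$ or an independent copy of $\eta$. With $\Lambda_n=(-n/2,n/2)^d$ and $\alpha=\eta(\Lambda_n)/\xi(\Lambda_n)$, set
$$\overline b=\lim_n n^{-d}\,\mathbb E\,W_p^p(\eta|_{\Lambda_n},\alpha\xi|_{\Lambda_n}),\qquad \underline b=\lim_n n^{-d}\,\mathbb E\,Wb_{\Lambda_n}^p(\eta,\xi).$$
The first cost is taken to be $0$ if $\xi(\Lambda_n)=0$. In the boundary cost $Wb^p$, mass may also be sent to or taken from $\partial\Lambda_n$. The limits exist and $\underline b\le\overline b<\infty$ [GT, HW].

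Let $\mu_N,\mu_N'$ be independent empirical measures of $N$ samples from $\mu$. For $\xi=\lambda$,
$$\underline b\,I(\mu)\le\liminf N^{p/d}\,\mathbb EW_p^p(\mu_N,\mu)\le\limsup N^{p/d}\,\mathbb EW_p^p(\mu_N,\mu)\le\overline b\,I(\mu)\tag{1}$$
under either of the following hypotheses ([DSS, BB, GHT]; see [HW, Theorem 1.1 and §4]):

- **(H1)** $p<d/2$ and $\mu$ has a moment of order greater than $dp/(d-p)$.
- **(H2)** $\mu$ has a Hölder density, bounded above and below, on a smooth bounded connected domain.

For Poisson $\xi$, $p<d/2$ and compactly supported $\mu$, the same bounds hold almost surely for $N^{p/d}W_p^p(\mu_N,\mu_N')$ [BB].

The conjecture $\underline b=\overline b$ was proved for $p=2$ and $\xi=\lambda$ in [GHT]. Huesmann and Wachtel [HW] report a proof by Xu for Poisson $\xi$, $p=2$ and $d\ge5$, and record the general case as open.

### New results

Let $X$ be a Polish metric space, with distance written $|x-y|$. Balls are closed unless stated otherwise. A *gauge* is a continuous nondecreasing function $\phi$ with $\phi(0)=0$ and $\phi(2t)\le\Gamma\phi(t)$ for some $\Gamma\ge2$. Define $E_N^\phi$ like $E_N$, with cost $\phi(|x-y|)$.

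Let $\mathrm{MST}_\phi(Z)$ be the sum of $\phi(|e|)$ over the edges of a minimal spanning tree of a finite family $Z$. For i.i.d. $X_i$ with law $\mu$ and $N\ge2$, put
$$S_N^\phi(\mu)=\frac1N\,\mathbb E\,\mathrm{MST}_\phi(X_1,\dots,X_N),\qquad r_N(x)=\min\{r:\mu(B(x,r))\ge1/N\}.$$
An *$N$-net* is a finite set $Z$ such that $|z-z'|>2\max(r_N(z),r_N(z'))$ for distinct $z,z'\in Z$, and $\operatorname{dist}(x,Z)\le4r_N(x)$ for all $x$. A greedy procedure produces one (Lemma 1).

**Theorem A.** *For every probability measure $\mu$ on $X$, every $N\ge2$ and every $N$-net $Z$,*
$$\sup_{n\ge N}E_n^\phi(\mu)\ \asymp\ \frac1N\sum_{n=N}^{2N-1}E^\phi_n(\mu)\ \asymp\ S_N^\phi(\mu)\ \asymp\ \int\phi(r_N)\,d\mu+\frac{\mathrm{MST}_\phi(Z)}N,$$
*with constants depending only on $\Gamma$. Moreover, for every $N\ge1$,*
$$E_N^\phi(\mu)\ge\frac1{4\Gamma}\int\phi(r_{2N})\,d\mu.\tag{2}$$

Some averaging is unavoidable: the measure $\frac12(\delta_0+\delta_1)$ has $E_n=0$ for every even $n$.

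**Theorem B.** *Let $d\ge2$ and $0<p<\infty$, and let $\mu$ be a probability measure on $\mathbb R^d$ with finite $p$-th moment. Then*
$$\liminf_N N^{p/d}E_N(\mu)\ge c_{p,d}I(\mu).$$
*Let $\ell_N$ be $N^{1/d}$ times the length of a uniformly chosen edge of the minimal spanning tree of $X_1,\dots,X_N$. The following are equivalent:*

*(i) $I(\mu)<\infty$ and $N^{p/d}E_N(\mu)\to c_{p,d}I(\mu)$.*

*(ii) The sequence $(\ell_N^p)_{N\ge2}$ is uniformly integrable.*

**Corollary C.** *Let $d\ge2$. In each of the following cases $N^{p/d}E_N(\mu)\to c_{p,d}I(\mu)$, whatever the singular part of $\mu$.*

*(a) $p<d$ and $\sum_j2^{jp}\mu(A_j)^{1-p/d}<\infty$, where $A_0=B(0,1)$ and $A_j=B(0,2^j)\setminus B(0,2^{j-1})$. A moment of order greater than $dp/(d-p)$ suffices.*

*(b) $p\ge d$, and $\mu$ is carried by a compact connected set $\Omega$ of positive volume on which $\rho>0$ a.e., with $|\Omega\cap B(x,r)|\gtrsim r^d$ for $x\in\Omega$ and $r\le\operatorname{diam}\Omega$. The value $I(\mu)=\infty$ is allowed.*

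**Corollary D.** *If $p=d$ and $\mu$ is carried by a ball of radius $R$, then $e_N(\mu)\le C_dRN^{-1/d}$. If $q<\infty$ and $1/d=1/p-1/q$, then as $N\to\infty$,*
$$\sup\Big\{e_N(\mu):\int|x|^qd\mu\le1\Big\}\asymp N^{-1/d}(\log N)^{1/d},$$
*and some measure with finite weak $q$-th moment has $e_N\asymp N^{-1/d}(\log N)^{1/p}$.*

Thus the logarithm in [S] is superfluous for $q=\infty$, and both logarithms there are sharp for $q<\infty$.

**Theorem E.** *For all $d\ge3$, all $p\ge1$ and both choices of $\xi$, we have $\underline b=\overline b$. Hence $N^{p/d}\,\mathbb EW_p^p(\mu_N,\mu)\to\overline b\,I(\mu)$ under (H1) or (H2). The corresponding bipartite limit exists almost surely when $p<d/2$ and $\mu$ has compact support.*

We do not compute the constants. Theorem B bypasses the conjecture $z_{p,d}=c_{p,d}$ and does not decide it.

Several tools are borrowed. The net is modelled on the facility location algorithm of Mettu and Plaxton [MP]. Trees on random samples are used in a similar spirit in [GKR]. Lemma 2 is Sekanina's ordering [Sek], and Lemma 8 adapts the space-filling curve heuristic [PB]. In Section 6, Step 1 reproves a result of [HW], and the flux estimate follows [AST, GT].

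**Notation.** $\mathsf T_\phi$ is the optimal transport cost for $\phi$, and a subscript $p$ means $\phi(t)=t^p$. For a measure $m$ of integer mass $|m|=k$, let $\mathcal E_\phi(m)=\inf\mathsf T_\phi(m,\sum_{i\le k}\delta_{x_i})$. This is subadditive in $m$. A *quantizer* of $m$ is a plan $\gamma=\sum_i\sigma_i\otimes\delta_{x_i}$ whose *cells* $\sigma_i$ are probability measures with sum $m$.

## 2. Proof of Theorem A

In this section constants depend only on $\Gamma$, and we drop the index $\phi$. We use
$$\phi(t_1+\dots+t_k)\le\Gamma k^{\log_2\Gamma}\sum_i\phi(t_i),\qquad \mathsf T(m,m'')\le\Gamma\big(\mathsf T(m,m')+\mathsf T(m',m'')\big).\tag{3}$$
The *$t$-components* of $Z$ are the components of the graph joining points at distance at most $t$. Let $\kappa_Z(t)$ be their number. Every spanning tree has at least $\kappa_Z(t)-1$ edges longer than $t$, and by Kruskal's algorithm a minimal one has exactly that many. So a minimal spanning tree minimizes every $\phi$-cost, and
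$$\mathrm{MST}(Z)=\int_0^\infty(\kappa_Z(t)-1)\,d\phi(t).\tag{4}$$

The function $r=r_N$ is $1$-Lipschitz. The open ball of radius $r(x)$ about $x$ has mass at most $1/N$.

**Lemma 1.** *An $N$-net $Z$ exists. For any $N$-net, a nearest-point map $\pi:X\to Z$ satisfies $\mu(\pi^{-1}z)\ge1/N$ for all $z\in Z$.*

*Proof.* Say that $z$ *blocks* $x$ if $|x-z|\le2\max(r(x),r(z))$. First select all points with $r=0$.

On the unblocked points, $r$ is now bounded away from zero. Otherwise take unblocked $x_k$ with $r(x_k)\to0$. The balls $B(x_k,r(x_k))$ have mass at least $1/N$, so some $y$ lies in infinitely many of them. Then $r(y)=0$ and $y$ blocks those $x_k$, a contradiction.

Now repeatedly select an unblocked point whose radius is at most twice the infimum over unblocked points. The selected balls $B(z,r(z))$ are disjoint, so at most $N$ points are selected. The first $z$ to block $x$ has $r(z)\le2r(x)$, so $|x-z|\le4r(x)$.

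The last assertion holds because separation gives $B(z,r(z))\subset\pi^{-1}z$. ∎

**Lemma 2.** *Every finite family $Z$ has an ordering with $\sum_j\phi(|z_{j+1}-z_j|)\lesssim\mathrm{MST}(Z)$.*

*Proof.* Root a minimal spanning tree and walk around it depth-first, crossing each edge once in each direction. List the root. Then, at each step from odd depth to even depth, list the deeper endpoint of that step. This lists each vertex once. Every second step is of this kind, so consecutive listed vertices are joined by non-overlapping pieces of the walk with at most three steps. Apply (3). ∎

**Lemma 3.** *If $m$ has integer mass and $\pi:X\to Z$ satisfies $m(\pi^{-1}z)\ge1$ for all $z\in Z$, then*
$$\mathcal E(m)\lesssim\int\phi(|x-\pi x|)\,dm+\mathrm{MST}(Z).$$

*Proof.* Lay the masses of $\pi_\#m$ along an interval in the order of Lemma 2, and cut the interval into unit pieces. Each piece involves at most two consecutive points of $Z$, and each consecutive pair shares at most one piece. Placing an atom at one point of each piece gives $\mathcal E(\pi_\#m)\lesssim\mathrm{MST}(Z)$. Apply (3). ∎

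**Lemma 4.** *(a) $S_N(\mu)\lesssim S_N(\nu)+\mathsf T(\mu,\nu)$.*

*(b) If $\nu$ has finite support $Z$ and all its atoms have mass at least $1/(2N)$, then $NS_N(\nu)\asymp\mathrm{MST}(Z)$.*

*Proof.* (a) Sample pairs $(X_i,Y_i)$ from an optimal plan. Order the $Y_i$ by Lemma 2, join the $X_i$ in the same order, and use (3).

(b) Given the first sample point, each other $t$-component of $Z$ is hit with probability at least $1-(1-\frac1{2N})^{N-1}\ge\frac15$. By (4), $NS_N(\nu)\ge\frac15\mathrm{MST}(Z)$.

Conversely, order $Z$ by Lemma 2 and link consecutive sampled points. Let $G_j$ be the number of path edges spanned by the link covering $(z_j,z_{j+1})$, with $G_j=0$ if there is no such link. If $G_j>2s$, then one of the blocks $z_{j-s+1},\dots,z_j$ and $z_{j+1},\dots,z_{j+s}$ exists and is unsampled. So $\mathbb P(G_j>2s)\le2e^{-s/2}$. By (3),
$$NS_N(\nu)\le\Gamma\sum_j\mathbb E\big[G_j^{\log_2\Gamma}\big]\,\phi(|z_{j+1}-z_j|)\lesssim\mathrm{MST}(Z).\qquad∎$$

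*Proof of Theorem A.* Call the four quantities $Q_1,\dots,Q_4$, in the order stated. Clearly $Q_2\le Q_1$. Lemmas 1 and 3, applied to $m=n\mu$, give $Q_1\lesssim Q_4$.

**$Q_4\lesssim Q_3$.** Given $X_1$, the probability that all other sample points are at distance at least $r(X_1)$ from it is at least $(1-1/N)^{N-1}\ge1/e$. The sum of the nearest-neighbour costs is at most twice the cost of any spanning tree. Hence $\int\phi(r)\,d\mu\le2eS_N(\mu)$.

The measure $\nu=\pi_\#\mu$ therefore satisfies $\mathsf T(\mu,\nu)\lesssim S_N(\mu)$. Lemma 4 gives $\mathrm{MST}(Z)/N\lesssim S_N(\nu)\lesssim S_N(\mu)$.

**$Q_3\lesssim Q_2$.** The idea is that the mass of an isolated cluster cannot be close to a multiple of $1/n$ for all $n$. Let $\|\cdot\|$ denote distance to $\mathbb Z$. If $\|\theta\|\ge1/(2N)$, then
$$\frac1N\sum_{n=N}^{2N-1}\|n\theta\|\ge\frac1{\pi N}\sum_{n=N}^{2N-1}\sin^2(\pi n\theta)\ge\frac1{2\pi}\Big(1-\frac1{N\sin(\pi/2N)}\Big)\ge\frac1{22}.\tag{5}$$

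For $N\le n<2N$, take any equal-weight measure $\nu_n$ with $n$ atoms. Let $\varepsilon$ be the average of the costs $\mathsf T(\mu,\nu_n)$. Let $\nu$ be the $\nu_n$ of least cost, and let $Y$ be its support.

The open $t/2$-neighbourhoods of the $t$-components $P$ of $Y$ are disjoint, and their $\nu_n$-masses are multiples of $1/n$. Mass that starts in $Y$ and enters or leaves such a neighbourhood travels at least $t/2$. So an optimal plan $\gamma_n$ from $\nu$ to $\nu_n$ satisfies
$$\frac1n\sum_P\|n\nu(P)\|\le2\gamma_n(|x-y|\ge t/2).$$
If $\kappa_Y(t)\ge2$, then (5) applies to each $\theta=\nu(P)$. Averaging over $n$ and integrating against $d\phi(t)$ gives
$$\frac{\mathrm{MST}(Y)}N\lesssim\frac1N\sum_n\mathsf T(\nu,\nu_n)\lesssim\varepsilon.$$
Lemma 4 now gives $S_N(\mu)\lesssim\varepsilon$, as required.

**Proof of (2).** Let $\sigma_i$ be a cell of a quantizer of $N\mu$. It gives mass at most $1/2$ to the open ball of radius $r_{2N}(x)$ about any $x$. Therefore
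$$\tfrac12\int\phi(r_{2N})\,d\sigma_i\le\iint\phi(|x-y|)\,d\sigma_i\,d\sigma_i\le2\Gamma\int\phi(|x-x_i|)\,d\sigma_i .$$
Sum over $i$. ∎

Inequality (2) shows in particular that $c_{p,d}>0$.

## 3. The lower bound in Theorem B

Let $m_N$ be the image of $N\mu$ under $x\mapsto N^{1/d}x$, so that $\mathcal E_p(m_N)/N=N^{p/d}E_N(\mu)$. Write $c=c_{p,d}$. For a cube $Q$ with $a|Q|=k\in\mathbb N$, scaling gives
$$\mathcal E_p(a\lambda_Q)=c_k\,a^{1-p/d}|Q|.\tag{6}$$

The next lemma turns a piece of an arbitrary quantizer into a quantizer of a uniform cube. Here $2Q$ is the concentric cube of twice the side, and $\|\cdot\|$ now denotes total variation.

**Lemma 5.** *Let $M\ge1$, $0<\delta<1/10$, $L\ge L_0(M,\delta,p,d)$ and $R=\delta L$. Let $Q$ be a cube of side $L$, let $a\in[1/M,M]$, and let $\gamma$ be a quantizer of $m$. Define*

- *$J=\int|x-y|^pd\gamma$ over pairs with $|x-y|\le R$ and $y\in Q$;*
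- *$J'=\int|x-y|^pd\gamma$ over pairs with $|x-y|\le R$ and exactly one of $x,y$ in $Q$;*
- *$\varepsilon=\gamma(|x-y|>R,\ \{x,y\}\cap Q\ne\emptyset)+\|m-a\lambda\|(2Q)$.*

*Then, with $C=C(M,p,d)$,*
$$c\,a^{1-p/d}L^d\le J+C(J'+L^p\varepsilon+\delta L^d).$$

*Proof.* Choose a concentric cube $Q^+$ with side in $[L+4R,L+5R]$ and $a|Q^+|\in\mathbb N$. Put $\Sigma=Q^+\setminus Q$. By (6), it suffices to bound $\mathcal E_p(a\lambda_{Q^+})$ by the right-hand side.

*Step 1: keep the old cells and dilute them outside $Q$.* Let $P$ be the projection onto $\overline Q$, and let $\Phi(x)=2x-Px$. This bijection fixes $\overline Q$ and has Jacobian at least $2$ outside it. Also $|\Phi x-y|\le2|x-y|$ for $y\in Q$. Write $m\wedge a\lambda=hm$. For each atom $x_i\in Q$ set
$$\sigma_i'=\Phi_\#\big(h1_{B(x_i,R)}\sigma_i\big).$$
The sum of these measures is carried by $Q^+$. Its density is at most $a$ on $Q$ and at most $a/2$ on $\Sigma$. The total deficit $\sum_i(1-|\sigma_i'|)$ is at most $\varepsilon$.

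If $\varepsilon>a|\Sigma|/4$, then $L^p\varepsilon\ge a\delta L^{d+p}$, and the lemma is trivial for large $L$. Otherwise complete each $\sigma_i'$ to a probability measure by adding a multiple of $\lambda_\Sigma$. The completed cells, with their atoms $x_i$, cost at most $J+2^pJ'+CL^p\varepsilon$.

*Step 2: estimate the remainder.* The unused part $\tau$ of $a\lambda_{Q^+}$ has integer mass, and its density on $\Sigma$ is at least $a/4$. Apart from a mass of at most $\varepsilon$, the measure $\tau|_Q$ consists of mass at points $x$ that $\gamma$ sends to some $y\notin Q$ with $|x-y|\le R$. For such pairs $\operatorname{dist}(x,\Sigma)\le|x-y|$. Since $\tau\le a\lambda$, we get
$$\int\operatorname{dist}(x,\Sigma)^p\,d\tau\le J'+L^p\varepsilon,\qquad|\tau|\le C\delta L^d+\varepsilon.$$

*Step 3: quantize the remainder.* Let $s=3\sqrt d\,(4M)^{1/d}$, and let $Z$ be a maximal $s$-separated subset of $\Sigma$. For large $L$, each ball $B(z,s/3)$ with $z\in Z$ has $\tau$-mass at least $1$. Because $d\ge2$, the shell $\Sigma$ is connected, so $\kappa_Z(2s)=1$. Hence $\mathrm{MST}_p(Z)\le(2s)^p|\tau|$. Lemma 3, with a nearest-point map, gives
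$$\mathcal E_p(\tau)\le C\int\operatorname{dist}(x,\Sigma)^pd\tau+C|\tau|.\qquad∎$$

For a quantizer $\gamma_N$ of $m_N$, let $D_N$ be the random variable $|x-y|$ under $\gamma_N/N$.

**Proposition 6.** *If $D_N\to D$ in law along a subsequence, then $\mathbb ED^p\ge cI(\mu)$.*

*Proof.* Assume $\mathbb ED^p<\infty$. Let $A=\{u:|u|\le M,\ 1/M\le\rho(u)\le M\}$. For $u\in A$, apply Lemma 5 with $a=\rho(u)$ and the cube $Q_u$ of side $L$ centred at $N^{1/d}u$. By Lebesgue's differentiation theorem, $\|m_N-\rho(u)\lambda\|(2Q_u)\to0$ for a.e. $u$.

Divide by $L^d$ and integrate over those $u\in A$ for which this variation is at most $L^{-p}$. A given point lies in $Q_u$ for a set of $u$ of measure $L^d/N$. If $|x-y|\le R$, then exactly one of $x,y$ lies in $Q_u$ for a set of $u$ of measure at most $2d\delta L^d/N$. Using Fubini's theorem and letting $N\to\infty$, we obtain
$$c\int_A\rho^{1-p/d}\le(1+C\delta)\,\mathbb ED^p+CL^p\,\mathbb P(D\ge\delta L)+C(L^{-d}+\delta).$$
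As $L\to\infty$, $L^p\,\mathbb P(D\ge\delta L)\to0$. Then let $\delta\to0$, and finally $M\to\infty$. ∎

If $\liminf N^{p/d}E_N$ is finite, take nearly optimal quantizers along a subsequence attaining it. Their $D_N$ are tight. Proposition 6 and Fatou's lemma give the lower bound in Theorem B.

## 4. The equivalence in Theorem B

Call a gauge *admissible* if $\phi(t)=t^pg(t)$, where $g\ge1$ is nondecreasing and unbounded. We need a doubling version of de la Vallée Poussin's criterion.

**Lemma 7.** *For a family of random variables $V\ge0$, the $V^p$ are uniformly integrable if and only if $\sup\mathbb E\phi(V)<\infty$ for some admissible $\phi$.*

*Proof.* Sufficiency is clear. For necessity, choose $K_j>0$ with $K_{j+1}\ge2K_j$ and $\sup\mathbb E[V^p;V>K_j]\le2^{-j}$. Let $g$ be piecewise linear, with $g=1$ on $[0,K_1]$ and $g(K_j)=j$. Then $g(2t)\le3g(t)$ and $g(t)\le1+\#\{j:K_j<t\}$. ∎

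We introduce a third condition.

*(iii) There are quantizers of the $m_N$ for which $(D_N^p)_{N\ge2}$ is uniformly integrable.*

**(ii) ⇔ (iii).** The gauges $\phi_N(t)=\phi(N^{1/d}t)$ have a common doubling constant and increase with $N$. Theorem A therefore gives
$$\sup_NE_N^{\phi_N}(\mu)\asymp\sup_NS_N^{\phi_N}(\mu)\asymp\sup_N\mathbb E\phi(\ell_N).$$
Apply Lemma 7.

**(i) ⇒ (iii).** Choose quantizers of finite cost with $\mathbb ED_N^p\to cI(\mu)$. By Proposition 6 and Fatou's lemma, every subsequential limit in law satisfies $\mathbb ED^p=cI(\mu)$. Convergence in law together with convergence of the means gives uniform integrability.

**(ii) ⇒ (i).** Fix an admissible $\phi=t^pg$ with $\sup_NS_N^\phi(m_N/N)<\infty$. By (iii) and the lower bound, $I(\mu)<\infty$. Fix integers $k,M\ge1$, and put
$$w=\sqrt d\,(kM)^{1/d},\qquad K=20w.$$
Let $L>K$ be an integer. We let $N$, then $L$, then $M$ tend to infinity. The plan is to use optimal cube quantizers where $m_N$ is nearly uniform, and Lemma 3 for everything else.

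*Step 1: simplify the measure.* Tile $\mathbb R^d$ by half-open cubes $Q$ of side $L$, and put $a_Q=m_N(Q)/L^d$. Call $Q$ *good* if
$$Q\subset B(0,LN^{1/d}),\qquad 1/M\le a_Q\le L,\qquad\|m_N-a_Q\lambda\|(Q)\le\frac{m_N(Q)}{L\,\phi(\sqrt dL)}.$$
For a.e. $u$, the cube containing $N^{1/d}u$ has $a_Q\to\rho(u)$, and it is eventually good if $|u|<L$ and $1/M<\rho(u)<L$. By the reverse Fatou lemma,
$$\limsup_N\frac1N\sum_{Q\text{ good}}a_Q^{1-p/d}L^d\le I(\mu).\tag{7}$$

Choose a compact Lebesgue-null set $F$ with $\mu^s(F^c)\le1/L$. On each good cube, replace $m_N$ by $a_Q\lambda_Q$. Subdivide the other cubes into cubes of side $1/L$, and in each of these move the mass of $N^{1/d}F$ to the centre. Since $F$ is compact and null, only $o(N)$ small cubes meet $N^{1/d}F$. The result is
$$m'=\sum_{Q\text{ good}}a_Q\lambda_Q+m_{\rm at}+m_{\rm rest},$$
where $m_{\rm at}$ has $o(N)$ atoms and
$$\limsup_L\limsup_N\frac{|m_{\rm rest}|}N\le\beta_M:=\int_{\{\rho\le1/M\}}\rho.$$
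Moreover,
$$\mathsf T_p(m_N,m')\le\mathsf T_\phi(m_N,m')\le N\big(1/L+\phi(\sqrt d/L)\big).\tag{8}$$

Let $r$ and $Z$ be the radius function and an $N$-net of $m'/N$. Let $\pi$ be a nearest-point map to $Z$. By (8), Lemma 4(a) and Theorem A,
$$\int\phi(4r)\,dm'+\mathrm{MST}_\phi(Z)\le C_0N,\tag{9}$$
with $C_0$ independent of $k,M,L,N$. On the closure of a good cube $r\le w$, so $\operatorname{dist}(\cdot,Z)\le4w$ there.

*Step 2: remove the cores.* In each good cube choose a concentric cube $Q^-$, its *core*. We take its side to be a multiple of $(k/a_Q)^{1/d}$, with $\operatorname{dist}(Q^-,\partial Q)\in[9w,10w]$. Cutting the core into cubes of mass $k$ and using (6) gives
$$\mathcal E_p(a_Q\lambda_{Q^-})\le c_ka_Q^{1-p/d}L^d.\tag{10}$$
The remainder $\tau=m'-\sum a_Q\lambda_{Q^-}$ has integer mass. Put $H=|\tau-m_{\rm at}|+\#\operatorname{supp}m_{\rm at}$. The shells $Q\setminus Q^-$ have total mass at most $20dwN/L$, so
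$$\limsup_L\limsup_NH/N\le\beta_M.$$

*Step 3: a net for the remainder.* Let $Z'$ consist of the points of $Z$ at distance more than $4w$ from every core. No point of a core is mapped into $Z'$, so $\tau(\pi^{-1}z)\ge1$ for $z\in Z'$. Each such fibre contains an atom of $m_{\rm at}$ or at least unit mass of $\tau-m_{\rm at}$. Thus $\#Z'\le H$. Also $\tau(r>0)\le H$, since an atom with $r>0$ has mass less than $1$.

Let $U$ be the union of the interiors of the good cubes. We claim that
$$x\notin U\ \Longrightarrow\ \pi x\in Z'.\tag{11}$$
Otherwise $z=\pi x$ lies in a good cube $Q$, at distance at least $5w$ from $\partial Q$. The segment $[x,z]$ meets $\partial Q$ at a point $y$, and $z$ is also a nearest point of $Z$ to $y$. So $|y-z|\le4w$, a contradiction.

It follows that $\operatorname{dist}(\cdot,Z')$ is at most $4r$ outside $U$, and at most $14w$ on the shells. Since $r>0$ on $U$, (9) gives
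$$\int\operatorname{dist}(x,Z')^pd\tau\le K^pH+C_0N/g(K).\tag{12}$$

*Step 4: removing the cores does not disconnect the net.* We claim that $\kappa_{Z'}(t)\le\kappa_Z(t)$ for $t\ge K$.

Two points of a finite subset of $\mathbb R^d$ are in the same $t$-component exactly when a path joins them in the closed $t/2$-neighbourhood of that set. Take such a path for $Z$, with endpoints in $Z'$. An endpoint in $U$ lies in a shell. It is joined to the boundary of its cube by a segment of length at most $10w\le t/2$, which lies in the $t/2$-neighbourhood of $Z'$. So it suffices to treat paths whose endpoints are outside $U$.

For each good cube in turn, replace the part of the path between its first and last visits to $\overline Q$ by a path in $\partial Q$. This is possible because $d\ge2$. The new path avoids $U$ and stays within $t/2$ of $Z$. By (11), it stays within $t/2$ of $Z'$. This proves the claim.

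By (4) and (9),
$$\mathrm{MST}_p(Z')\le K^pH+C_0N/g(K).\tag{13}$$

*Step 5: conclusion.* Apply Lemma 3 to $\tau$, with a nearest-point map to $Z'$ that agrees with $\pi$ on $\pi^{-1}Z'$. Combine (7), (10), (12) and (13). Pass from $m'$ back to $m_N$ using (8) and the triangle inequality for $\mathsf T_p^{\min(1,1/p)}$. Letting $N\to\infty$ and then $L\to\infty$ gives
$$\limsup_NN^{p/d}E_N(\mu)\le c_kI(\mu)+C_p\big(K^p\beta_M+C_0/g(K)\big).$$
As $M\to\infty$, we have $g(K)\to\infty$ and
$$K^p\beta_M\le Ck^{p/d}\int_{\{0<\rho\le1/M\}}\rho^{1-p/d}\to0.$$
Taking the infimum over $k$ proves (i). ∎

## 5. Proofs of the corollaries

**Lemma 8.** *Let $\phi$ be a gauge with $\phi(t)/t^d$ nondecreasing. If $m$ has integer mass and is carried by a cube of side $s$, then $\mathcal E_\phi(m)\le C(d,\Gamma)\phi(s)$.*

*Proof.* The Hilbert curve is a surjection $h$ from $[0,1]$ onto the cube with $|h(u)-h(v)|\le Cs|u-v|^{1/d}$. Lift $m$ by the Borel map $x\mapsto\min h^{-1}(x)$, and cut the lift at its quantiles into unit masses. These lie in intervals $J_i$ with disjoint interiors. Placing an atom in each $h(J_i)$ costs at most
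$$\sum_i\phi(Cs|J_i|^{1/d})\le\phi(Cs)\sum_i|J_i|\le\phi(Cs).\qquad∎$$

**Proof of Corollary C(a).** The sets $A_j$ with $2^{j+1}\le t$ together meet at most one $t$-component of the sample. Every other $A_j$ meets at most $C(2^j/t)^d$ components, and at most as many as it has sample points. Hence, uniformly in $N$,
$$\mathbb P(\ell_N>s)\le2\sum_j\min\big(\mu(A_j),C2^{jd}s^{-d}\big).$$
The integral of the right side against $s^{p-1}ds$ is at most $C\sum_j2^{jp}\mu(A_j)^{1-p/d}<\infty$. This proves (ii). ∎

**Proof of Corollary C(b).** By the lower bound in Theorem B, we may assume $I(\mu)<\infty$. Then $\vartheta=\rho^{1-p/d}\lambda_\Omega$ is a finite measure and $\vartheta\ll\mu$. We verify (iii).

Successively choose disjoint balls $B_j=B(y_j,r_N(y_j))$ with $y_j\in\Omega$, each with at least half the supremum of the available radii. There are at most $N$ of them, and the tripled balls $3B_j$ cover $\Omega$. Put $s_j=N^{1/d}r_N(y_j)$. For the open balls $B_j^\circ$, Hölder's inequality gives
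$$|\Omega\cap B_j^\circ|\le N^{-(1-d/p)}\,\vartheta(B_j^\circ)^{d/p},\qquad\text{so}\qquad s_j^p\le CN\vartheta(B_j^\circ).$$
By volume, at most $CNK^{-d}$ indices have $s_j>K$. Their open balls have total $\mu$-mass at most $CK^{-d}$. Since $\vartheta\ll\mu$,
$$\sup_N\frac1N\sum_{s_j>K}s_j^p\to0\quad\text{as }K\to\infty.$$
Lemma 7 gives an admissible $\phi$ with $\sum_j\phi(s_j)\le CN$ for all $N$.

Split $N\mu$ into pieces, where piece $j$ is carried by $3B_j$ and includes all the mass of $B_j$. Each piece has mass at least $1$. The intersection graph of the balls $3B_j$ is connected, because $\Omega$ is.

Root a spanning tree of this graph and work from the leaves to the root. Vertex $j$ makes its current total mass an integer by passing less than one unit of its original piece to its parent. It places that mass at a common point of the two tripled balls. The root also ends with integer mass.

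No mass moves twice, so after rescaling these moves cost at most $\sum_j\phi(6s_j)$. Applying Lemma 8 to each resulting piece gives $\mathcal E_\phi(m_N)\le C\sum_j\phi(s_j)\le CN$. This proves (iii). ∎

**Proof of Corollary D.** The first assertion is Lemma 8 with $\phi=t^d$ and $m=N\mu$. The other upper bounds are [S, Theorems 1.1 and 1.2].

For the lower bounds, let $\mu=(1-\varepsilon)\delta_0+\varepsilon\nu$, where $\nu$ is the probability measure with density proportional to $|x|^{-d-q}$ on $1\le|x|<T$. We use two choices:

- $(\varepsilon,T)=(1/\log N,\,N)$, for which the $q$-th moment is bounded uniformly in $N$;
- $(\varepsilon,T)=(1,\infty)$, for which the weak $q$-th moment is finite.

For large $N$ and $2\le|x|\le N^{1/(2q)}$, we have $r_{2N}(x)\gtrsim(N\varepsilon)^{-1/d}|x|^{1+q/d}$. Since $p+pq/d=q$, inequality (2) gives
$$E_N(\mu)\gtrsim N^{-p/d}\varepsilon^{1-p/d}\log N.$$
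The two choices give the two lower bounds, after a fixed dilation in the first case. ∎

## 6. Proof of Theorem E

We must show that $\overline b\le\underline b$. We multiply a stationary coupling by a cutoff that varies on the scale $n$ of the whole cube. This creates a density error of order $1/n$. Symmetry and ergodicity make its local averages $o(1/n)$, and such an error can be repaired at negligible cost.

Optimal plans are chosen measurably throughout.

### Step 1. A stationary coupling with zero mean displacement

Take an optimal boundary plan in $\Lambda_n$ and delete the pairs that involve the boundary. For every $t>0$, the expected $\eta$-mass deleted is at most $2dtn^{d-1}+Ct^{-p}n^d$. It is therefore $o(n^d)$.

Apply the same rule in each translate $\Lambda_n+z$, and integrate against $n^{-d}dz$. This gives a plan $f_n\,\eta\otimes\xi$ with $0\le f_n\le1$ that is a translation-equivariant function of $(\eta,\xi)$. Its marginals are at most $\eta$ and $\xi$. Per unit volume, its mean mass is $1-o(1)$ and its mean cost is at most $\underline b+o(1)$.

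The $f_n$ are bounded in $L^2$ of the measure $1_{[0,1]^d}(x)\,\eta(dx)\,\xi(dy)\,d\mathbb P$. By Mazur's lemma, suitable convex combinations of tails of the sequence converge almost everywhere. The limit defines an equivariant plan $\Pi$.

By Fatou's lemma, the marginals of $\Pi$ are at most $\eta$ and $\xi$, and its mean cost per unit volume is at most $\underline b$. Its mean mass per unit volume is $1$, by dominated convergence on $|x-y|\le R$ and the cost bound on $|x-y|>R$. By stationarity, means per unit volume are the same whether computed in $x$ or in $y$. So both marginals have intensity $1$, and $\Pi$ couples $\eta$ and $\xi$.

The law of $(\eta,\xi)$ is invariant under $x\mapsto-x$. Average $\Pi$ with the plan obtained by reflecting the configuration, applying the rule $\Pi$, and reflecting back. This preserves the mean cost and makes the mean displacement zero. Write
$$\Pi=\eta(dx)\,\Pi_x(dy)=\Pi^y(dx)\,\xi(dy),\qquad v(y)=\int(x-y)\,\Pi^y(dx).$$
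Since $(\eta,\xi)$ is ergodic, $\ell^{-d}\int_{\Lambda_\ell}v\,d\xi\to0$ in probability. On the event $\xi(\Lambda_\ell)\le2\ell^d$, its $p$-th power is bounded by $2^{p-1}\ell^{-d}\int_{\Lambda_\ell}|v|^pd\xi$, which is uniformly integrable for $\ell\ge1$. Hence
$$\mathbb E\Big[\Big|\ell^{-d}\int_{\Lambda_\ell}v\,d\xi\Big|^p;\ \xi(\Lambda_\ell)\le2\ell^d\Big]\to0.\tag{14}$$

### Step 2. The cutoff

Fix $\theta\in(0,1)$ and $\chi_0\in C_c^\infty(\Lambda_1)$ with $0\le\chi_0\le1-\theta$. Fix $0<\delta<\operatorname{dist}(\operatorname{supp}\chi_0,\partial\Lambda_1)$. Put
$$\psi_0=1-\chi_0,\qquad\chi=\chi_0(\cdot/n),\qquad\psi=1-\chi.$$
Partition $\Lambda_n$ into cubes $Q$ of side $\ell=n/\lfloor n^{1/4}\rfloor$. Let $\mathcal G$ be the event that
$$\Big|\int_Qf\,d(\zeta-\lambda)\Big|\le n^{-17/16}\ell^d\quad\text{for all }Q,\ f\in\{1,\psi\},\ \zeta\in\{\eta,\xi\}.\tag{15}$$
Since $d\ge3$, we have $\ell^d\ge n^{9/4}$. Bernstein's inequality gives $\mathbb P(\mathcal G^c)\le Cn^{d}e^{-n^{1/8}/C}$. The transport cost is always at most $Cn^p\eta(\Lambda_n)$, so $\mathcal G^c$ contributes nothing to $\overline b$. We work on $\mathcal G$, where $\alpha=1+O(n^{-17/16})$, and use the seminorms
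$$[f]_\zeta=\Big(n^{-d}\,\mathbb E\,1_{\mathcal G}\int_{\Lambda_n}|f|^pd\zeta\Big)^{1/p}.$$

The plan $\chi(x)1_{|x-y|\le\delta n}\Pi$ is carried by $\Lambda_n\times\Lambda_n$ and has expected cost at most $\underline b\,n^d$. Subtract its marginals from $\eta|_{\Lambda_n}$ and $\alpha\xi|_{\Lambda_n}$. This leaves two measures $h_\eta\eta$ and $h_\xi\xi$ on $\Lambda_n$ of equal mass, where
$$h_\eta(x)=1-\chi(x)\,\Pi_x(|x-y|\le\delta n),\qquad h_\xi(y)=\alpha-\int_{|x-y|\le\delta n}\chi(x)\,\Pi^y(dx).$$
For large $n$, both weights lie in $[\theta/2,2]$. Set $v_\eta=0$ and $v_\xi=v$. Then
$$\big[\,n(h_\zeta-\psi)-\nabla\psi_0(\cdot/n)\cdot v_\zeta\,\big]_\zeta\to0\qquad(\zeta=\eta,\xi).\tag{16}$$
Indeed, by Taylor's formula the expression in brackets is bounded by $n|\alpha-1|$ plus the integral of $C_{\chi_0,\delta}|x-y|\min(1,|x-y|/n)$ against $\Pi_x$ or $\Pi^y$. Jensen's inequality, stationarity and dominated convergence give (16).

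### Step 3. Smoothing the remainders

Fix $\zeta\in\{\eta,\xi\}$. In each $Q$, couple $\zeta|_Q$ with $\zeta(Q)\ell^{-d}\lambda_Q$, optimally for the exponent $2p$. Let $\gamma=\gamma^z(dx)\,dz$ be the sum of these plans. The constant $\overline b$ for the Lebesgue target and exponent $2p$ is finite, so
$$\mathbb E\int|x-z|^{2p}d\gamma\le C_{p,d}\,n^d.\tag{17}$$

Put $u_\zeta(z)=\int h_\zeta(x)\,\gamma^z(dx)$. On $\mathcal G$ we have $u_\zeta\ge\theta/4$ for large $n$. The plan $h_\zeta(x)\gamma$ couples $h_\zeta\zeta$ with $u_\zeta\lambda$. By Cauchy–Schwarz, (16) and (17),
$$\limsup_nn^{-d}\,\mathbb E\,1_{\mathcal G}\,\mathsf T_p(h_\zeta\zeta,u_\zeta\lambda)\le C_{p,d}\Big(\int_{\Lambda_1}\psi_0\Big)^{1/2}.\tag{18}$$

Let $\mathsf A$ denote averaging over each cube $Q$. We claim that
$$[u_\zeta-\psi]_\lambda=O(1/n),\qquad[\mathsf A(u_\zeta-\psi)]_\lambda=o(1/n).\tag{19}$$

For the first estimate, write, for $z\in Q$,
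$$u_\zeta(z)-\psi(z)=\int(h_\zeta-\psi)\,d\gamma^z+\int(\psi(x)-\psi(z))\,\gamma^z(dx)+\psi(z)\big(\zeta(Q)\ell^{-d}-1\big).$$
Since $|\gamma^z|\le2$ on $\mathcal G$, Jensen's inequality shows that the three terms have seminorm $O(1/n)$, by (16), (17) and (15) respectively.

For the second estimate, $\gamma$ keeps mass inside each $Q$, so
$$\ell^{-d}\int_Q(u_\zeta-\psi)=\ell^{-d}\int_Q\psi\,d(\zeta-\lambda)+\ell^{-d}\int_Q(h_\zeta-\psi)\,d\zeta.$$
The first term is $o(1/n)$ by (15). By (16), and because $\ell/n\to0$, the second equals
$$\frac1n\nabla\psi_0(x_Q/n)\cdot\ell^{-d}\int_Qv_\zeta\,d\zeta$$
up to an error of seminorm $o(1/n)$. Here $x_Q$ is the centre of $Q$. Now (14) and stationarity prove (19).

### Step 4. Matching the smoothed remainders

Let $f$ have mean zero on a cube of side $s$. Then $f=\operatorname{div}j$ for a field $j$ with zero normal flux and $\|j\|_p\le Cs\|f\|_p$. To see this, let $f_i$ be the average of $f$ over the first $i$ coordinates, with $f_0=f$. Take $j_i$ to be the primitive of $f_{i-1}-f_i$ in the $i$-th coordinate that vanishes on both faces.

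Take $f=u_\eta-u_\xi$, which has integral zero. Apply this construction to $f-\mathsf Af$ on each $Q$, and to $\mathsf Af$ on $\Lambda_n$. The sum $j$ of these fields satisfies $\operatorname{div}j=f$ and has zero flux through $\partial\Lambda_n$. By (19),
$$[j]_\lambda\le C\big(\ell\,[f]_\lambda+n\,[\mathsf Af]_\lambda\big)\to0.$$

The linear interpolation between $u_\eta$ and $u_\xi$ is at least $\theta/4$, and it solves the continuity equation with flux $j$. The Benamou–Brenier inequality, or Kantorovich duality when $p=1$, gives
$$\mathsf T_p(u_\eta\lambda,u_\xi\lambda)\le(\theta/4)^{1-p}\int_{\Lambda_n}|j|^p.$$
The expectation of this cost on $\mathcal G$ is therefore $o(n^d)$.

Combine this with (18) by the triangle inequality, and add the cost of the plan from Step 2. We obtain
$$\overline b\le\underline b+C_{p,d}\Big(\int_{\Lambda_1}\psi_0\Big)^{1/2}.$$
The integral can be made arbitrarily small by the choice of $\theta$ and $\chi_0$. Hence $\overline b=\underline b$. The limit statements follow from (1) and its bipartite counterpart. ∎

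## References

[AST] L. Ambrosio, F. Stra, D. Trevisan, *A PDE approach to a 2-dimensional matching problem*, Probab. Theory Related Fields 173 (2019).

[BB] F. Barthe, C. Bordenave, *Combinatorial optimization over two random point sets*, Séminaire de Probabilités XLV (2013).

[BJ] O. Bencheikh, B. Jourdain, *Approximation rate in Wasserstein distance of probability measures on the real line by deterministic empirical measures*, J. Approx. Theory 274 (2022).

[C] J. Chevallier, *Uniform decomposition of probability measures: quantization, clustering and rate of convergence*, J. Appl. Probab. 55 (2018).

[DSS] S. Dereich, M. Scheutzow, R. Schottstedt, *Constructive quantization: approximation by empirical measures*, Ann. Inst. H. Poincaré Probab. Statist. 49 (2013).

[GHT] M. Goldman, M. Huesmann, D. Trevisan, *Asymptotics for random quadratic transportation costs*, preprint (2024).

[GKR] A. Gupta, A. Kumar, T. Roughgarden, *Simpler and better approximation algorithms for network design*, STOC 2003.

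[GT] M. Goldman, D. Trevisan, *Convergence of asymptotic costs for random Euclidean matching problems*, Probab. Math. Phys. 2 (2021).

[HW] M. Huesmann, A. Wachtel, *Asymptotic transportation cost of the optimal matching subject to different boundary conditions*, arXiv:2611.17066.

[MM] Q. Mérigot, J.-M. Mirebeau, *Minimal geodesics along volume-preserving maps, through semidiscrete optimal transport*, SIAM J. Numer. Anal. 54 (2016).

[MP] R. Mettu, C. G. Plaxton, *The online median problem*, SIAM J. Comput. 32 (2003).

[PB] L. Platzman, J. Bartholdi, *Spacefilling curves and the planar travelling salesman problem*, J. ACM 36 (1989).

[Q] F. Quattrocchi, *Asymptotics for optimal empirical quantization of measures*, arXiv:2408.12924.

[S] B. Seeger, *Error estimates for deterministic empirical approximations of probability measures*, arXiv preprint (October 2025).

[Sek] M. Sekanina, *On an ordering of the set of vertices of a connected graph*, Publ. Fac. Sci. Univ. Brno 412 (1960).

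[XB] C. Xu, A. Berger, *Best finite constrained approximations of one-dimensional probabilities*, J. Approx. Theory 244 (2019).
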